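\documentclass{amsart}
\usepackage{latexsym,amssymb}
\def\proof{\medskip\noindent{\sc Proof. }}
\def\EOP{\hfill$\Box$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\newtheorem{rk}[thm]{Remark}
\newtheorem{qn}[thm]{Question}

\begin{document}
\title[Critical cells and Remmel's poset]{On cancelling critical cells and shelling Remmel's poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2003, Hersh gave two tools for cancelling critical cells in discrete Morse functions. She used them to show that Remmel's partial order on the symmetric group is Cohen-Macaulay, and left open whether it is shellable. We prove that it is EL-shellable. We also prove CL-shellability for every poset of partitions whose blocks carry structures with the amalgamation property. As for the two tools, we replace the sufficient condition for reversing several gradient paths at once by a necessary and sufficient one, and we show that the bound on the number of gradient paths between two critical cells does not extend to nonsaturated chain segments.
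\end{abstract}

\maketitle

\section{Introduction}

Forman \cite{Fo} showed that two critical cells of a discrete Morse function can be cancelled if exactly one gradient path joins them. Hersh \cite{He} developed this into a method for studying posets, starting from the lexicographic discrete Morse functions of Babson and Hersh \cite{BH}. Her paper culminates in a theorem about Remmel's poset $\Pi_{S_n}$. This consists of the permutations of $[n]=\{1,\dots,n\}$ and a top element $\hat 1$, and one moves up in it by shuffling two cycles into one. Hersh proved that $\Pi_{S_n}$ is homotopically Cohen-Macaulay, and recorded its shellability as an open problem \cite[Section 9]{He}.

Our main purpose is to solve that problem. We prove two strengthenings of Hersh's theorem:
\begin{enumerate}
\item For every $n$, the poset $\Pi_{S_n}$ has an explicit EL-labelling with totally ordered labels (Theorem \ref{el}). Hence it is shellable, and it has a lexicographic discrete Morse function that is optimal without any cancellation.
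\item CL-shellability holds when cycles are replaced by any kind of structure with the amalgamation property, such as linear orders, graphs or tournaments (Theorem \ref{cl}).
\end{enumerate}
We also examine how far the two general tools of \cite{He} can be taken:
\begin{enumerate}
\setcounter{enumi}{2}
\item A family of disjoint gradient paths may be reversed if and only if no other such family has the same set of initial cells and the same set of final cells (Theorem \ref{linkage}). This contains \cite[Proposition 3.2 and Theorem 3.4]{He}. It can cancel cells even when no single gradient path is reversible.
\item Hersh \cite[Remark 7.8]{He} asked for an extension of her gradient path theorem to nonsaturated chain segments, at least for least-content-increasing labellings. We show that in this generality there is no bound on the number of paths, even for a fixed 321-avoiding permutation (Theorem \ref{many}).
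\end{enumerate}

The earlier shellability results closest to ours are those of Wachs and Walker \cite{WW} for geometric semilattices, of Gonz\'alez D'Le\'on and Wachs \cite{GW} for weighted partitions, and of Delucchi, Girard and Paolini \cite{DGP} for labelled partitions. The difficulty in $\Pi_{S_n}$ is that two atoms may have several common covers, with no common upper bound for these other than $\hat1$. This rules out the usual atom orderings of the partition lattice (Remark \ref{obstacle}). We get around it by putting one distinguished merge first, and following it by all the merges disjoint from it.

Section 2 fixes terminology. Sections 3 and 4 prove (3) and (4). Section 5 proves (2), and Section 6 refines its construction to obtain (1). The last two sections do not depend on Sections 3 and 4, or on the results of \cite{He}.

\section{Background}

All posets and complexes are finite. We write $x\prec y$ when $y$ covers $x$. For a graded poset $P$ with $\hat0$ and $\hat1$, the {\bf order complex} $\Delta(P)$ has the chains of $P\setminus\{\hat0,\hat1\}$ as its faces.

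\subsection{Lexicographic shellability}

A labelling of the covering relations of $P$ by a totally ordered set is an {\bf EL-labelling} if each interval has exactly one maximal chain with increasing labels, and the label sequence of that chain lexicographically precedes those of the other maximal chains of the interval \cite{Bj}.

An ordering $a_1,\dots,a_t$ of the atoms of $P$ is a {\bf recursive atom ordering} if $P$ has length one, or if the following hold:
\begin{enumerate}
\item[(i)] Each $[a_j,\hat1]$ has a recursive atom ordering in which the elements covering some $a_i$ with $i<j$ come first.
\item[(ii)] If $i<j$ and $a_i,a_j<y$, then there are $l<j$ and $z\le y$ such that $z$ covers both $a_l$ and $a_j$.
\end{enumerate}
Bj\"orner and Wachs proved that $P$ is CL-shellable if and only if it has a recursive atom ordering \cite[Theorem 3.2]{BW1}. EL-shellability implies CL-shellability. The latter implies that the order complex of every interval is shellable \cite{BW1}, and even vertex decomposable \cite[Section 11]{BW2}. In particular, it implies that $P$ is homotopically Cohen-Macaulay.

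\subsection{Acyclic matchings}

We use Chari's formulation \cite{Ch} of discrete Morse theory. Let $M$ be a matching on the Hasse diagram of the face poset of a regular CW complex. Direct the edges of $M$ up and the remaining edges down. Then $M$ is {\bf acyclic} if there is no directed cycle, and its unmatched cells are {\bf critical}. A {\bf gradient path} is a directed path from a critical $(p+1)$-cell to a critical $p$-cell.

Call the bipartite graph of incidences between $(p+1)$-cells and $p$-cells {\bf layer $p$}. Two upward steps are never consecutive, so each gradient path and each directed cycle stays within one layer.

\subsection{Lexicographic discrete Morse functions}\label{bh}

Suppose that $P$ has an edge labelling in which the covers of any one element get distinct labels. The matching of \cite{BH} on $\Delta(P)$ is defined as follows.

Assign each face to the lexicographically first maximal chain $C$ containing it. One obtains $C$ by filling each gap in the face with the first chain of that interval. We identify a face of $C$ with its set of ranks. The {\bf $I$-intervals} of $C$ are the minimal rank intervals $[i,j]$ for which the segment of $C$ from rank $i-1$ to rank $j+1$ is not the first chain between its endpoints. The faces assigned to $C$ are those that meet every $I$-interval. To obtain the {\bf $J$-intervals}, set aside the lowest $I$-interval, remove its ranks from the others, discard those that are no longer minimal, and repeat.

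A face $c$ assigned to $C$ is matched by inserting or deleting one rank, chosen by the first of these rules that applies:
\begin{enumerate}
\item[(M1)] the lowest rank lying in no $I$-interval;
\item[(M2)] the rank $\min J$, where $J$ is the lowest $J$-interval with $c\cap J\ne\{\min J\}$;
\item[(M3)] the lowest rank lying in no $J$-interval.
\end{enumerate}
If none applies, then $c$ is critical. The resulting matching is acyclic \cite{BH}.

\section{Critical cell cancellation via linkages}

Let $M$ be an acyclic matching. Let $T$ and $S$ be disjoint sets of $r$ critical cells each, of any dimensions.

\begin{defn}
A {\bf linkage} from $T$ to $S$ is a set $L$ of $r$ pairwise vertex-disjoint gradient paths, each starting in $T$ and ending in $S$. Write $M_L$ for the result of reversing these paths, that is, for the symmetric difference of $M$ and the edge set of $L$.
\end{defn}

Thus $M_L$ is a matching, and its unmatched cells are the critical cells of $M$ outside $T\cup S$.

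\begin{thm}\label{linkage}
The matching $M_L$ is acyclic if and only if $L$ is the only linkage from $T$ to $S$.
\end{thm}

The proof rests on the standard fact that a perfect matching is unique exactly when it has no alternating cycle. See \cite{GHL} for this fact, and \cite{BLPS} for the use of such matchings in discrete Morse theory.

\proof
Let $G_p$ be the subgraph of layer $p$ induced on the following cells: those that $M$ matches within layer $p$, the $(p+1)$-cells of $T$, and the $p$-cells of $S$. The graphs $G_p$ are vertex-disjoint. Let $G$ be their union. We claim that $L\mapsto M_L$ is a bijection from linkages to perfect matchings of $G$.

Each gradient path from $T$ to $S$ lies in some $G_p$. Hence $M_L$ is a perfect matching of $G$, and it clearly determines $L$. Conversely, let $M'$ be a perfect matching of $G$. In the symmetric difference of $M$ and $M'$, the cells of $T\cup S$ have degree one and all other cells have degree zero or two. An $M$-alternating cycle within a layer is a directed cycle, so there are none. The symmetric difference therefore consists of disjoint alternating paths. Each lies in some $G_p$ and begins and ends with an edge of $M'$. It thus has odd length, and is a gradient path from a $(p+1)$-cell of $T$ to a $p$-cell of $S$. This proves the claim.

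A directed cycle for $M_L$ stays in one layer, and all its cells are matched within that layer. So the directed cycles for $M_L$ are exactly the $M_L$-alternating cycles of $G$. There is no such cycle if and only if $M_L$ is the only perfect matching of $G$.
\EOP

\begin{rk}
Hersh's criterion \cite[Proposition 3.2]{He}, which is also the one stated in recent work such as \cite{MMP}, has two hypotheses. There must be a unique gradient path $\gamma_i$ from $\tau_i$ to $\sigma_i$ for each $i$. Moreover, the identity must be the only permutation $\pi$ for which every $\tau_i$ has a gradient path to $\sigma_{\pi(i)}$. The pairs of an acyclic matching on her multi-graph face poset satisfy both. Under these hypotheses the $\gamma_i$ are disjoint, since otherwise exchanging two tails would produce a transposition $\pi$. They then form the only linkage, so Theorem \ref{linkage} applies.
\end{rk}

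The next example shows that Theorem \ref{linkage} is strictly stronger.

\begin{examp}
Let $\Gamma$ be the acyclic digraph consisting of two tracks $a_0\to\cdots\to a_5$ and $b_0\to\cdots\to b_5$, together with the rungs
\[
a_1\to b_1,\qquad b_2\to a_2,\qquad a_3\to b_3,\qquad b_4\to a_4 .
\]
There are $5$ paths from $a_0$ to $a_5$ and $3$ from $a_0$ to $b_5$. From $b_0$ the corresponding numbers are $3$ and $2$. Each of these paths meets every level $\{a_i,b_i\}$, and a path using a rung occupies a whole level. So the two tracks are the only disjoint pair.

We build a regular 2-complex from $\Gamma$. Take pairwise disjoint edges $\epsilon_q$, one for each node $q\ne a_0,b_0$. For each node $q\ne a_5,b_5$, attach a polygon $\phi_q$ whose boundary runs through $\epsilon_q$, if it exists, and through each $\epsilon_{q'}$ with $q\to q'$. Use new connecting edges to close up this boundary. Finally, join a new vertex $o$ to every vertex, and cone each connecting edge to $o$ by a triangle.

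Match each vertex other than $o$ with its edge to $o$, each connecting edge with its triangle, and $\epsilon_q$ with $\phi_q$ whenever both exist. In layer 1, a directed path entering a connecting edge gets stuck two steps later, and the other directed paths follow $\Gamma$. So the matching is acyclic. Its critical cells are $o,\epsilon_{a_5},\epsilon_{b_5},\phi_{a_0},\phi_{b_0}$. Any two of consecutive dimensions are joined by at least two gradient paths, so neither Forman's nor Hersh's criterion cancels anything. Theorem \ref{linkage} cancels all of them except $o$, and so shows that the complex is collapsible.
\end{examp}

\section{Gradient paths on nonsaturated chain segments}

A labelling is {\bf least-content-increasing} \cite{He} if in each interval the first label sequence is weakly increasing, and is no later than the increasing rearrangement of any other label sequence.

Theorem 7.5 and Corollary 7.7 of \cite{He} concern critical cells $\tau^{(p+1)},\sigma^{(p)}$ for which $\tau$ contains every rank in the range where the two differ, apart from a possible gap at one end. Their conclusion is that there are at most two gradient paths, and only one if the label sequences differ by a 321-avoiding permutation. Hersh and Welker \cite[Theorem 4.2]{HW} carried uniqueness over to nonsaturated segments under additional assumptions. We show that one missing interior rank can destroy both conclusions. As usual, $s_i$ exchanges the labels in positions $i$ and $i+1$.

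\begin{thm}\label{many}
For each $N\ge3$ there is a graded interval in an affine monoid, with a least-content-increasing labelling, whose lexicographic discrete Morse function has critical cells $\tau^{(N)},\sigma^{(N-1)}$ such that:
\begin{enumerate}
\item their label sequences differ by the 321-avoiding permutation $s_1s_4$;
\item they agree from rank $5$ upward, and $\tau$ contains ranks $1,2,4,5$;
\item there are exactly $N$ gradient paths from $\tau$ to $\sigma$.
\end{enumerate}
\end{thm}

\proof
Put $n=2N+1$. Let $\mathcal D$ consist of the sets
\[
\{1,2,3\},\quad\{1,3,4\},\quad\{1,3,5\},\quad\{4,6,7\},\quad
\{i,i+1,i+2,i+3\}\ \ (2\le i\le n-3).
\]
Let $x_1,\dots,x_n$ and $y_D$, for $D\in\mathcal D$, be a basis of a free abelian group. Put $x_A=\sum_{i\in A}x_i$ and $z_D=x_D-(|D|-1)y_D$. Let $\Lambda$ be the monoid generated by all the $x_i,y_D,z_D$, ordered by divisibility, and let $P=[0,x_{[n]}]$. Each generator has coordinate sum one, so $P$ is graded of length $n$.

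Label each covering relation by the generator added. Call the labels $y_D,z_D$ {\bf auxiliary}, and order them arbitrarily ahead of $x_1<\dots<x_n$. Every rearrangement of a label sequence occurs on the same interval, so the labelling is least-content-increasing.

An expression for $x_A$ as a sum of generators uses $y_D$ exactly $|D|-1$ times as often as $z_D$. Hence $x_A$ has an expression with auxiliary labels if and only if $A$ contains a member of $\mathcal D$. In that case the first chain of an interval $[a,a+x_A]$ has an auxiliary label. Otherwise it lists $A$ in increasing order.

Abbreviate $x_i$ to $i$, and consider the maximal chains with label sequences
\[
\alpha=21354\,6\cdots n,\quad \beta=12354\,6\cdots n,\quad
\gamma=21345\,6\cdots n,\quad \iota=12345\,6\cdots n .
\]
In $\beta$, the lowest rank lying in no $I$-interval is $3$. In the other three chains the $I$-intervals cover all ranks, and we have:
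\[
\begin{array}{c|l|l}
 & I\text{-intervals (with }i\le n-3) & J\text{-intervals}\\ \hline
\alpha & \{1\},[2,3],\{4\},[5,6],\ [i,i+2]\ (i\ge6) & \{1\},[2,3],\{4\},[5,6],\dots,[2N-1,2N]\\
\gamma & \{1\},[2,3],\ [i,i+2]\ (i\ge3) & \{1\},[2,3],[4,5],\dots,[2N-2,2N-1]\\
\iota & [1,2],\ [i,i+2]\ (i\ge2) & [1,2],[3,4],\dots,[2N-1,2N]
\end{array}
\]
So $\alpha$ and $\iota$ contribute the critical cells
\[
\tau=\{1,2,4\}\cup\{5,7,\dots,2N-1\},\qquad \sigma=\{1,3,\dots,2N-1\},
\]
which satisfy (1) and (2).

An upward step preserves the chain to which a face is assigned. A downward step replaces one segment of that chain by the first chain of its interval. If the old segment has an auxiliary label, then so does the new one. So a path that acquires an auxiliary label never reaches $\sigma$. Call a deletion {\bf useless} if it produces an auxiliary label or a face that is matched downward. No gradient path from $\tau$ to $\sigma$ makes a useless deletion. We count the paths in three steps.

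\smallskip
{\it Step 1: faces of $\iota$.} Call a face of $\iota$ a {\bf transversal} if it has exactly one rank in each $[2i-1,2i]$. Every $I$-interval of $\iota$ contains a $J$-interval, so transversals are assigned to $\iota$. We claim that a path arriving at a transversal $c$ has exactly one completion to $\sigma$.

This is clear if $c=\sigma$. Otherwise let $2i$ be the least even rank of $c$. The next step inserts $2i-1$. Deleting a rank below $2i-1$ is then useless, since an $I$-interval would be missed and $\iota$ is increasing. Deleting a rank above $2i$ is also useless: if the face remains assigned to $\iota$, then (M2) matches it downward. So the path must delete $2i$. This gives a transversal with fewer even ranks, and the claim follows by induction.

\smallskip
{\it Step 2: paths through $\beta$.} Marking its ranks by bars, we have
\[
\tau=2\,|\,1\,|\,35\,|\,4\,|\,67\,|\cdots .
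\]
Every deletion is useless except those of ranks $1$ and $4$. Deleting rank $1$ gives a face assigned to $\beta$, and (M1) inserts rank $3$. Now every deletion except that of rank $4$ is useless, since it gives an auxiliary label or a face of $\beta$ containing rank $3$. Deleting rank $4$ gives the transversal $\{2,3,5,7,\dots,2N-1\}$. This accounts for one path.

\smallskip
{\it Step 3: paths through $\gamma$.} For $2\le t\le N$, the face
\[
c_t=\{1\}\cup\{2,4,\dots,2t-2\}\cup\{2t+1,2t+3,\dots,2N-1\}
\]
of $\gamma$ meets all its $I$-intervals, and so is assigned to $\gamma$. Deleting rank $4$ from $\tau$ gives $c_2$. The step after $c_t$ inserts $2t$, by (M2) if $t<N$ and by (M3) if $t=N$.

Deleting an even rank below $2t$ is then useless, as it exposes the labels $134$ or four consecutive labels. Deleting a rank above $2t+1$ is useless as in Step 1. Two moves remain. If $t<N$, deleting $2t+1$ leads to $c_{t+1}$. Deleting rank $1$ leads to the transversal
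\[
\{2,4,\dots,2t\}\cup\{2t+1,2t+3,\dots,2N-1\}.
\]
So there is one path for each $t=2,\dots,N$. Together with Step 2, this gives $N$ paths.
\EOP

\section{CL-shellability for posets of partitions with structured blocks}

We now turn to shellability. The argument of this section uses only one property of cycles, which we isolate first.

\begin{defn}
A {\bf system of structures} $F$ on $[n]$ assigns a finite set $F(B)$ to each $B\subseteq[n]$, with $|F(B)|=1$ when $|B|\le1$. It also has restriction maps $F(B)\to F(A)$, written $s\mapsto s|_A$, for $A\subseteq B$. These satisfy $s|_B=s$ and $(s|_A)|_{A'}=s|_{A'}$.

The system has the {\bf amalgamation property} if any $s\in F(A)$ and $t\in F(B)$ with $s|_{A\cap B}=t|_{A\cap B}$ are restrictions of a common element of $F(A\cup B)$.
\end{defn}

Let $\Pi_F$ consist of the set partitions of $[n]$ with a structure chosen on each block, together with a top element $\hat1$. Set $x\le y$ if each block of $x$ lies in a block of $y$ and carries the restricted structure.

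\begin{examp}
If $F(B)$ is the set of cyclic orders on $B$, then $\Pi_F$ is Remmel's poset $\Pi_{S_n}$. This system has the amalgamation property. Disjoint cycles may be concatenated. If $A\cap B\ne\emptyset$, then $A\cap B$ cuts the circle into arcs. In each arc, list the elements of $A\setminus B$ that $s$ places there, and then the elements of $B\setminus A$ that $t$ places there.

The same argument applies to linear orders. Simple graphs and tournaments on $B$ give further examples.
\end{examp}

\begin{thm}\label{cl}
If $F$ has the amalgamation property, then $\Pi_F$ is CL-shellable.
\end{thm}

For $y\ne\hat1$, forgetting the structures identifies $[\hat0,y]$ with an interval of the partition lattice. By amalgamation, any two blocks can be merged. Hence $\Pi_F$ is graded of length $n$.

Fix $x\ne\hat1$ with $k\ge2$ blocks. Each atom of $[x,\hat1]$ merges two blocks of $x$, which we call its {\bf ends}. We need two observations about these atoms:
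\begin{enumerate}
\item[(a)] Two atoms with different pairs of ends have a common cover. It is unique if the pairs are disjoint.
\item[(b)] Two distinct atoms below $y\ne\hat1$ have a common cover $z\le y$.
\end{enumerate}
In (a), perform both merges if the pairs are disjoint, and amalgamate over the shared end otherwise. Statement (b) is semimodularity of the partition lattice.

\begin{defn}
A set $S$ of atoms of $[x,\hat1]$ is {\bf admissible} if it is empty, or if it contains an atom $e$ whose ends can be named $u,v$ so that one of the following holds:
\begin{enumerate}
\item[(A)] no other member of $S$ has $u$ or $v$ as an end;
\item[(B)] $S$ contains every atom that does not have $v$ as an end.
\end{enumerate}
\end{defn}

Theorem \ref{cl} is trivial for $n=1$. For $n\ge 2$ it is the case $x=\hat0$, $S=\emptyset$ of the next result.

\begin{prop}
For every admissible $S$, the interval $[x,\hat1]$ has a recursive atom ordering in which the members of $S$ come first.
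\end{prop}

\proof
We use induction on $k$. If $k=2$, the interval has length two and any ordering will do. Let $k\ge3$. Take $e,u,v$ as in the definition, choosing them arbitrarily if $S$ is empty. Divide the atoms other than $e$ into three classes:
\begin{itemize}
\item $R$ consists of those having neither $u$ nor $v$ as an end;
\item $U$ consists of those having $u$ but not $v$ as an end;
\item $V$ consists of those having $v$ as an end.
\end{itemize}
List $e$, then $R$, then $U$, then $V$, putting the members of $S$ first within each class. In case (A) we have $S\subseteq\{e\}\cup R$, and in case (B) we have $S\supseteq\{e\}\cup R\cup U$. So $S$ is an initial segment.

Condition (ii) follows from (b) when $y\ne\hat1$. For $y=\hat1$ it suffices, by (a), that each atom $a\ne e$ be preceded by an atom with a different pair of ends. The atom $e$ serves unless $a$ has ends $u,v$. In that case $a\in V$, and any member of $U$ serves. Here $U\ne\emptyset$ because $k\ge3$.

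For condition (i), let $S_a$ be the set of covers of $a$ that also cover an earlier atom. By induction it is enough to show that $S_a$ is admissible in $[a,\hat1]$. Certainly $S_e=\emptyset$ is admissible.

Suppose $a\in R$. Then $u$ and $v$ are blocks of $a$. The unique common cover of $a$ and $e$ lies in $S_a$ and has ends $u,v$. Any other member of $S_a$ covers two members of $R$, so it still has $u$ and $v$ as blocks. Thus (A) holds.

Suppose $a\in U$ merges $u$ and $w$ into $u'$. By (a), the atoms $a$ and $e$ have a common cover. It lies in $S_a$ and has ends $u',v$. Now let $b$ be any cover of $a$ that does not have $v$ as an end. Either $b$ merges $u'$ with a block $w'\ne v$, or it merges two blocks other than $u',v$. In both cases, two blocks of $x$ other than $u,v$ lie in one block of $b$. So $b$ covers a member of $R$, and $b\in S_a$. Thus (B) holds.

Suppose $a\in V$. In any cover $b$ of $a$, some two blocks of $x$ other than $v$ lie in one block. So $b$ covers a member of $R\cup U$. Hence $S_a$ contains every cover of $a$, and (B) holds.
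\EOP

\begin{rk}
It is not enough to assume amalgamation for disjoint sets. Let $n=4$, let $F(B)$ be a point for $|B|\le2$, and let $F(B)=\{0,1\}$ for $|B|\ge3$, with identity maps between the latter sets. Then $\Delta(\Pi_F)$ is a union of two 2-dimensional cones whose intersection has three components. Its first homology is nonzero, so it is not Cohen-Macaulay.
\end{rk}

\begin{rk}\label{obstacle}
For $n\ge4$, no recursive atom ordering of $\Pi_{S_n}$ begins with two transpositions sharing a letter, such as $(12)$ and $(13)$. The ordering above $(13)$ would have to begin with $(123)$ and $(132)$, which have no common cover. So the second atom must be disjoint from the first, as it is in the proof above.
\end{rk}

\section{EL-shellability for Remmel's poset $\Pi_{S_n}$}

In Section 5, the ordering of the covers of $x$ depends on the chain by which $x$ was reached. For cycles we can remove this dependence. We write $w\subseteq w'$ if the cycle $w$ is obtained from the cycle $w'$ by deleting letters.

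\subsection{Construction of the edge labelling}

Let $x$ be a permutation with $k=k(x)$ cycles, and suppose first that $k\ge2$. Let $m=m(x)\ge2$ be the largest of the cycle minima of $x$. Let $v$ be the cycle containing $m$, and let $u$ be the cycle containing $m-1$. These are distinct, since $m=\min v$.

Define the {\bf splice} $u*v$ by writing $v$ as a word starting at $m$ and inserting this word into $u$ immediately after $m-1$. Let $e(x)$ be the cover of $x$ in which $u$ and $v$ are replaced by $u*v$. If $k=1$, put $e(x)=\hat1$.

\begin{defn}
The covering relation $x\prec e(x)$ has {\bf type $E$}. Any other covering relation $x\prec y$ has {\bf type $R$} if it involves neither $u$ nor $v$, {\bf type $U$} if it involves $u$ but not $v$, and {\bf type $V$} if it involves $v$. We attach an integer to each of these three types.
\begin{itemize}
\item In type $R$, let $j$ be the larger of the minima of the two cycles merged.
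\item In type $U$, write the merged cycle as $(c_0,\dots,c_{l-1})$ with $c_0=m-1$, and put $c_l=c_0$. Let $g$ be the least $i\ge1$ with $c_i\in u$. Thus $g\le l<n$.
\item In type $V$, suppose that $v$ is merged with $u$, and that $m$ is the first letter of $v$ met when the merged cycle is read from $m-1$. Then let $d$ be the number of letters of $u$ lying strictly between $m-1$ and the last letter of $v$ in this reading. In all other cases let $d=n$.
\end{itemize}
The label of $x\prec y$ is the following element of $\mathbb Z^3$, ordered lexicographically:
\[
\lambda(x,y)=
\begin{cases}
(0,\,-k,\,0) & \text{in type }E,\\
(m,\,0,\,j) & \text{in type }R,\\
(m,\,k,\,2g) & \text{in type }U,\\
(m,\,k+1,\,2d+1) & \text{in type }V.
\end{cases}
\]
\end{defn}

Among the covers of a fixed $x$, the types occur in the order $E<R<U<V$, just as in Section 5. A step of type $R$ preserves $m$, $u$ and $v$. A step of type $U$ preserves $m$ and $v$, and enlarges $u$. After a step of type $V$, every cycle minimum is less than $m$.

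The integer $j$ is the classical label on the partition lattice (see \cite{Bj}), and is also the first coordinate of Hersh's label. We recall why it works. Every maximal chain of an interval $[p,q]$ of partitions uses the same labels, once each, namely the block minima of $p$ that are not block minima of $q$. The smallest of these labels exactly one atom of $[p,q]$. So there is a unique increasing chain, and each of its steps has strictly the smallest label available.

The purpose of $g$ and $d$ is explained by the next lemma.

\begin{lem}\label{uv}
Let $x\prec y$ have type $U$ and let $y\prec z$ have type $V$. Then $\lambda(x,y)>\lambda(y,z)$ if $e(x)\le z$, and $\lambda(x,y)<\lambda(y,z)$ otherwise.
\end{lem}

\proof
Let $m,k,u,v$ refer to $x$, and let $u'=(c_0,\dots,c_{l-1})$ be the cycle of $y$ containing $c_0=m-1$. Since $m(y)=m$ and $k(y)=k-1$, the two labels are $(m,k,2g)$ and $(m,k,2d+1)$. They are distinct, and they form a descent exactly when $d<g$.

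On the other hand, $e(x)\le z$ means that $z$ merges $v$ with $u'$ into a cycle containing $u*v$. Read that cycle from $m-1$. It contains $u*v$ exactly when $m$ is the first letter of $v$ to appear, and no letter of $u$ lies strictly between $m-1$ and the last letter of $v$. The letters of $u'$ in that range are $c_1,\dots,c_d$. They all avoid $u$ exactly when $d<g$. In the cases where $d$ was set equal to $n$, both $d<g$ and $e(x)\le z$ fail.
\EOP

\subsection{Increasing chains}

\begin{lem}\label{shape}
Consecutive labels on a saturated chain are never equal. The chain is increasing if and only if the following hold:
\begin{enumerate}
\item its sequence of types is $E^aR^bU^{\epsilon}V^{\delta}$, with $a,b\ge0$ and $\epsilon,\delta\in\{0,1\}$;
\item the integers $j$ increase along its steps of type $R$;
\item if it has steps $x\prec y\prec z$ of types $U,V$, then $e(x)\not\le z$.
\end{enumerate}
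\end{lem}

\proof
We compare two consecutive steps, using the fact that $k$ drops by one. Type $E$ followed by any type is an ascent, and any other type followed by $E$ is a descent. Type $V$ followed by $R$, $U$ or $V$ is a descent, since $m$ decreases.

In the remaining cases the first coordinates agree. The second coordinates show that $RU$ and $RV$ are ascents, and that $UR$ and $UU$ are descents. The pair $RR$ is decided by the two values of $j$, which are distinct. The pair $UV$ is decided by Lemma \ref{uv}.
\EOP

\begin{lem}\label{start}
If $e(x)\le y$, then every increasing chain from $x$ to $y$ begins with $x\prec e(x)$.
\end{lem}

\proof
Suppose that an increasing chain from $x$ to $y$ begins otherwise. By Lemma \ref{shape} it has no step of type $E$, so $y\ne\hat1$. Let $x'$ be the element reached after its steps of type $R$. Then $x'$ has the same $u$ and $v$ as $x$. A cycle of $y$ contains $u*v$, so $e(x')\le y$.

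In particular $v$ is not a cycle of $y$, so the chain has a step of type $V$. If it has no step of type $U$, then $y$ is a cover of $x'$ different from $e(x')$, which is impossible. If it has a step of type $U$, then Lemma \ref{shape}(3) is violated.
\EOP

\begin{thm}\label{el}
For every $n$, the labelling $\lambda$ is an EL-labelling of $\Pi_{S_n}$.
\end{thm}

\proof
We show that each interval $[x,y]$ has a unique increasing maximal chain, and that each step $t\prec t'$ of this chain has strictly the smallest label among the covers of $t$ in $[x,y]$. The second assertion makes the chain lexicographically first. We use induction on the length of the interval, length one being trivial.

Suppose first that $e(x)\le y$. This includes the case $y=\hat1$. By Lemmas \ref{shape} and \ref{start}, the increasing chains of $[x,y]$ are obtained by prefixing $x$ to the increasing chains of $[e(x),y]$. The step $x\prec e(x)$ has strictly the smallest label among the covers of $x$. So we are done by induction.

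Now suppose that $e(x)\not\le y$. Then $[x,y]$ is an interval of the partition lattice, and an increasing chain in it has no step of type $E$. Let $u,v$ refer to $x$. Define $x'\in[x,y]$ by keeping $u$ and $v$, and merging the other cycles of $x$ whenever they lie in the same cycle of $y$. No cycle of $y$ contains $u*v$, so $e(t)\not\le y$ for all $t\in[x,x']$.

We first prove uniqueness. In an increasing chain, the steps of type $R$ are followed by at most one step of type $U$ and at most one of type $V$. These last steps cannot bring together two cycles other than $u$ and $v$. Hence the steps of type $R$ end at $x'$. All covering relations in $[x,x']$ have type $R$, so these steps form the unique chain of $[x,x']$ on which $j$ increases.

Each cycle of $y$ contains at most one cycle of $x'$ other than $u$ and $v$. If the cycle of $y$ containing $u$ contains such a cycle $w$, then the chain must next merge $u$ and $w$, because a single step of type $V$ cannot join them. If there is no such $w$, then no step of type $U$ is possible. After this, one step involving $v$ remains if $v$ is not a cycle of $y$, and no step remains otherwise. So there is at most one increasing chain.

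We next check that the chain just described is increasing. Suppose that it has a final step involving $v$, and let $u'\supseteq u$ be the cycle containing $m-1$ just before that step. This step cannot have type $E$, since $u*v\subseteq u'*v$ would then give $e(x)\le y$. So it has type $V$. Conditions (1) and (2) of Lemma \ref{shape} therefore hold, and (3) holds because $e(x')\not\le y$.

Finally we compare labels at each element $t\ne y$ of the chain. For $t\le x'$, no cover of type $E$ lies in $[x,y]$, and the covers of type $R$ in $[x,y]$ all lie in $[x,x']$. So each step of type $R$ has strictly the smallest available label. At $x'$ no cover of type $E$ or $R$ is available, and at most one of type $U$ is. So the same holds for a step of type $U$. A step of type $V$ ends at $y$, and so is the only step available.
\EOP

\begin{cor}
The order complex of every interval of $\Pi_{S_n}$ is shellable and vertex decomposable. Moreover, $\Delta(\Pi_{S_n})$ has a lexicographic discrete Morse function in which every critical cell has the top dimension $n-2$.
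\end{cor}

\proof
The first statement follows from the results quoted in Section 2. For the second, append a fourth coordinate to $\lambda$ so that the covers of each element get distinct labels. This preserves every strict comparison used above, so we still have an EL-labelling. The $I$-intervals of a maximal chain are then exactly its descents. By the rules of Section \ref{bh}, the critical cells are the maximal chains with decreasing labels.
\EOP

\begin{examp}
For $n=3$ the order complex is the complete bipartite graph $K_{3,2}$. The increasing chain is $\hat0\prec(23)\prec(123)\prec\hat1$. There are two decreasing chains, in agreement with the first Betti number:
\[
\begin{array}{ll}
\hat0\prec(12)\prec(132)\prec\hat1, & \text{labelled }(3,3,4),\ (3,3,3),\ (0,-1,0);\\
\hat0\prec(13)\prec(132)\prec\hat1, & \text{labelled }(3,4,7),\ (2,3,3),\ (0,-1,0).
\end{array}
\]
\end{examp}

The proof of Theorem \ref{el} uses the compatibility of splicing with deletion of letters, which the amalgamation property alone does not provide.

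\begin{qn}
Is $\Pi_F$ EL-shellable for every system $F$ with the amalgamation property?
\end{qn}

\end{document}
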